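# A Non-Probabilistic Certification of Incompressibility by Quantum Complementarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Calude and Svozil showed that complementarity, understood as a ban on knowing two incompatible values, yields a relativised form of unpredictability but permits computable outcomes. We formalise another aspect of complementarity, the erasure of information by measurement, and show that it certifies much more when occasional freely chosen tests are added. For a single qubit, without assuming value indefiniteness or a probability law for the outcomes, we obtain a tight bound on the success of every predictor and deduce bi-immunity. Our main result is a lower bound on the Kolmogorov complexity of the outcomes, valid for every individual experimental record. It implies that settings of complexity $o(n)$ can certify $n$ outcomes of complexity $n-o(n)$. This is the largest possible rate, and it improves the bounds known for Bell experiments under the same algorithmic hypotheses.

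## I. Introduction

A spin prepared along one axis and measured along a perpendicular one is the standard picture of a quantum random number generator. If the Born rule is read as a law of chance, its output is almost surely incompressible. That reading, however, assumes the randomness one would like to certify. It is natural to ask which other physical principles prevent the output from having a short description.

Abbott, Calude and Svozil studied this question in a non-probabilistic model of prediction [1,2]. In [1] they found that complementarity gives unpredictability relative to restricted means of observation, yet is compatible with computable output. They concluded that Kochen-Specker value indefiniteness, which gives bi-immune output [3], appeared to be essential. Later work has strengthened that certificate to 3-bi-immunity and Borel normality [4,5]. It requires dimension at least three, and these properties imply no linear lower bound on Kolmogorov complexity.

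A second approach uses Bell experiments. Deterministic no-signalling models of nonlocal correlations must be incomputable [6]. In the work closest to ours, Wolf [7] showed that incompressible settings and an algorithmic no-signalling condition force outcomes of linear complexity. His argument gives rate $1/4$ for the Popescu-Rohrlich box, and for the chained Bell experiment a rate that tends to zero as the chain grows. Baumeler, Bédard, Brassard and Wolf developed this into a notion of complexity amplification [8]. Within probability theory, linear growth of min-entropy under no-signalling between two devices was proved in [9]. Single-trial randomness has also been certified for one system [10–12] using no-signalling in time [13].

In this paper we return to the qubit of [1] and use the following aspect of complementarity: an unread measurement, unbiased with respect to the preparation, leaves no accessible trace of which observable was measured. We add freely chosen tests, summarised by an observed mismatch score $\tau$ that quantum mechanics allows to be arbitrarily small. We show that predictors then succeed with frequency at most $(1+\tau)/2$, and that the outcomes have complexity rate at least $1-h(\tau/2)$, where $h$ is the binary entropy. With increasingly rare tests, the rate of the outcomes becomes one and that of the settings becomes zero.

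The prediction bound adapts a known inequality. The complexity bound is the main contribution and needs a different argument. To our knowledge, neither approach above has certified a complexity rate approaching one.

## II. Relativised prediction for a tested qubit

### A. The model

We recall the elements of the model of [1] and fix notation.

**Extractors.** The circumstances of a trial are described by a parameter $\lambda$. An extractor $\xi$ passively obtains from it a finite string $\xi(\lambda)$, such as the record of earlier trials. An agent has access to a set $\Xi$ of extractors.

**Predictors.** A predictor is a total computable function with values $0$, $1$ or "withheld". An experiment is *predictable for $\Xi$* if some predictor, fed by some $\xi\in\Xi$, makes infinitely many predictions and no mistakes under every algorithmic repetition procedure. We also consider predictors that err. If a predictor answers infinitely often in a run, its *success rate* is the upper limit of the fraction of its answers that are correct.

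**Incomputability.** A sequence is *bi-immune* if no algorithm correctly lists infinitely many of its bits with their positions. We write $K$ for prefix Kolmogorov complexity and take logarithms to base two. We use the standard facts [14] that at most $2^k$ strings have complexity at most $k$ under a fixed condition, and that
$$K(u,v\mid e)=K(u\mid e)+K(v\mid u,e)+O(\log(|u|+|v|)).$$

Throughout, $h(t)$ is the binary entropy for $0\le t\le 1/2$, and $h(t)=1$ for $t\ge 1/2$. This function is non-decreasing, concave and subadditive.

### B. The experiment

Fix $m\ge2$ and an even integer $L\ge m$, and put $M=2m-1$ and $\gamma=1/(2L)$. A trial of the experiment $E(m,L)$ has three steps.

1. Prepare a spin-$\frac12$ particle with $S_z=+\hbar/2$.
2. Choose $a\in\{0,\dots,m-1\}$ and measure the spin in the equatorial plane at angle $2a\pi/M$ from the $x$-axis. The result $x\in\{0,1\}$ is the outcome of the experiment.
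3. Choose $b\in\{a,\ a+1\bmod m\}$ and measure the same spin in that plane, at angle $0$ if $b=0$ and at angle $(2b-1)\pi/M$ otherwise. Call the result $y$.

Choosing the settings is part of the trial. We call the pair $(a,b)=(0,0)$ *plain*: it is the $S_z$–$S_x$ experiment of [1], with the $S_x$ measurement repeated. The other $M$ pairs are *tests*. Each test has weight $p(a,b)=\gamma$, and the plain pair has weight $p(0,0)=1-M\gamma\ge\gamma$. This is a sequential version of the chained Bell experiment [15], with biased settings as in [16].

Put $c(m-1,0)=1$, and $c(a,b)=0$ for all other pairs. A trial is a *mismatch* if $x\oplus y\ne c(a,b)$. The *score* of $n$ trials is
$$\tau=\frac{\text{number of mismatches}}{\gamma n}.$$

In a test the two directions differ by $\pi/M$, or by $\pi-\pi/M$ when $c=1$. Quantum mechanics therefore predicts mismatches in a fraction $\sin^2(\pi/2M)$ of the tests and in no plain trial. The expected score is
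$$\tau_m=M\sin^2\frac{\pi}{2M}\le\frac{\pi^2}{4M}<1. \tag{1}$$
We use this prediction only to check that our hypotheses can be met.

## III. Unpredictability in two dimensions

### A. What value indefiniteness certifies

The Kochen-Specker theorem does not apply to the projective measurements of $E(m,L)$. Even where it applies, bi-immunity and normality leave room for highly compressible sequences.

To see this, start with a computable normal sequence. For the $k$th partial computable function with infinite domain, choose a fresh position beyond $2^k$ in its domain and make the digit there differ from the function's value. The result is bi-immune. At most $\log n$ of its first $n$ digits were changed, so it is still normal and its prefixes have complexity $O(\log^2 n)$.

### B. Complementarity

#### 1. Inaccessible values: a toy apparatus

In [1], a set $\Xi$ is restricted by complementarity if, when one observable has a known value, no extractor and computable function always return the value of an incompatible one. Adding our tests to this restriction does not suffice for incomputability.

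Fix a computable sequence of pairs of bits $(x_i,r_i)$ whose limiting frequencies are those of two independent bits, equal to $1$ with probabilities $1/2$ and $\sin^2(\pi/2M)$. Let the hidden state of an apparatus be any finite modification of this sequence. In trial $i$ the first measurement returns $x_i$. The second returns $x_i$ in a plain trial and $x_i\oplus c(a_i,b_i)\oplus r_i$ in a test.

For typical settings this reproduces the quantum frequencies. Every record it can produce is compatible with both values of the next outcome, so the restriction holds for an agent who reads only the record. Nevertheless, the outcomes are computable.

This apparatus does something a qubit cannot. An agent who computes $x_i$, and then sees $b_i=0$ and $y_i\ne x_i$, learns that $a_i=m-1$, with finitely many exceptions. For a qubit, every unread equatorial measurement of an $S_z$ eigenstate leaves the same totally mixed state, so nothing about $a_i$ can be learned from $y_i$. We call this property *erasure*.

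#### 2. Erasure

Erasure can be stated for an individual infinite run using selection rules in the manner of Church [17]. Let $\lambda_i$ describe the circumstances just before the settings of trial $i$ are chosen. A *selection* consists of $\xi\in\Xi$ and a total computable function $g$ such that $g(\xi(\lambda_i))=1$ for infinitely many $i$. A *limit table* $Q(a,b,x,y)$ is an accumulation point, as $k\to\infty$, of the relative frequencies among the first $k$ selected trials.

We impose three conditions on every limit table of every selection.

- **Free choice:** $Q(a,b)=p(a,b)$ and $Q(x\mid a,b)=Q(x\mid a)$.
- **Erasure:** $Q(y\mid a,b)=Q(y\mid b)$.
- **Score at most $\tau$:** $Q(\text{mismatch})\le\gamma\tau$.

Erasure is a frequency form of no-signalling in time [13], relative to $\Xi$. It does not itself assert that outcomes are hard to predict. Indeed, an apparatus that always returns $x=y=0$ satisfies erasure, with score $1$ under free choice.

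The conditions are also compatible with value definiteness. Run the toy apparatus on a hidden tape of independently sampled pairs $(x_i,r_i)$, with settings sampled independently from $p$. This gives exactly the quantum distribution of records. Selection on the basis of past trials preserves the law of large numbers, and there are countably many computable selections. For the record-reading agent, all three conditions thus hold almost surely with $\tau=\tau_m$.

### C. Erasure and unpredictability

**Prediction bound.** *Suppose a run of $E(m,L)$ satisfies the three conditions relative to $\Xi$. Every predictor that receives $\xi(\lambda_i)$, for some $\xi\in\Xi$, together with both current settings, and that predicts $x_i$ infinitely often, has success rate at most*
$$\frac{1+\tau}{2}. \tag{2}$$

We first apply the chain argument of Barrett, Kent and Pironio [18] (see also [19]) to a limit table $Q$. Write $\alpha_a=Q(x=0\mid a)$, $\beta_b=Q(y=0\mid b)$ and $\epsilon_{ab}=Q(\text{mismatch}\mid a,b)$. Every weight is at least $\gamma$, so $\sum\epsilon_{ab}\le\tau$. Free choice and erasure give
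$$|\alpha_a-\beta_b|\le\epsilon_{ab}\quad\text{if }c(a,b)=0,\qquad |\alpha_{m-1}-(1-\beta_0)|\le\epsilon_{m-1,0}.$$
The chain
$$\alpha_a,\ \beta_{a+1},\ \alpha_{a+1},\ \dots,\ \alpha_{m-1},\ 1-\beta_0,\ 1-\alpha_0,\ \dots,\ 1-\alpha_a$$
uses each pair of settings once. Hence $|2\alpha_a-1|\le\tau$, and $Q(x=v\mid a,b)\le(1+\tau)/2$ for both values of $v$.

Now divide the answers of a predictor $P$ into finitely many classes according to the settings $(a,b)$ and the predicted value $v$. Consider an infinite class. The rule $P(\xi(\lambda_i),a,b)=v$, with $a,b,v$ fixed, is a selection, and the class consists of the selected trials whose actual settings are $(a,b)$. By compactness, and because $p(a,b)>0$, every accumulation point of the fraction of correct answers in this class equals $Q(x=v\mid a,b)$ for some limit table $Q$. Each infinite class therefore obeys (2). The overall fraction is a weighted average over the classes, in which the finite ones have vanishing weight. This proves (2).

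For $\tau<1$ the experiment is therefore unpredictable for $\Xi$, however rarely the predictor answers. If $\Xi$ contains the record extractor, then *both the sequence of outcomes and its subsequence from plain trials are bi-immune*. Otherwise one of them would be computable on an infinite computable set of positions. A predictor could recognise these positions from the record and the current settings, and would have success rate one. By (1), the choice $m=2$, with $\tau_2=3/4$, already suffices.

The constant in (2) is optimal. Let a hidden coin make the apparatus return $x=y=0$ with probability $\tau$, and otherwise a fair bit $x$ with $y=x\oplus c(a,b)$. The three conditions hold almost surely for the record-reading agent, and the constant prediction $0$ attains (2).

## IV. Erasure, complexity and incomputability

A bound on computable predictors does not give a bound on Kolmogorov complexity, since a short program for a long record need not provide any computable way to anticipate its next bit. We therefore express free choice and erasure directly in terms of complexity. This section does not use the conditions of Section III.

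### A. A bound for individual records

Consider a record $(\mathbf a,\mathbf b,\mathbf x,\mathbf y)$ of $n$ trials and any string $e$ of extracted information. Put $\ell=\sum_i\log(1/p(a_i,b_i))$ and define
$$\begin{aligned}
d_0&=\ell-K(\mathbf a,\mathbf b\mid e),\\
d_1&=K(\mathbf x\mid\mathbf a,e)-K(\mathbf x\mid\mathbf a,\mathbf b,e),\\
d_2&=K(\mathbf y\mid\mathbf b,e)-K(\mathbf y\mid\mathbf a,\mathbf b,e).
\end{aligned}$$

Free choice says that $d_0$ and $d_1$ are small: the settings are as incompressible as their weights permit, and the second settings carry no additional information about the first outcomes. Erasure says that $d_2$ is small. We call $d=\max(0,d_0,d_1,d_2)$ the *defect* of the record. For uniform weights, Wolf's hypotheses [7] give $d=o(n)$.

**Complexity bound.** *There is a constant $C$, depending only on the universal machine, such that every record of $E(m,L)$ with score $\tau$ and defect $d$ satisfies*
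$$K(\mathbf x\mid\mathbf a,\mathbf b,e)\ \ge\ n\bigl[1-h(\tau/2)-2h(q)-q\log 4L\bigr],
\qquad q=CL\sqrt{\frac{d+\log nL}{n}}. \tag{3}$$
*In particular, if $L$ is fixed and $d=o(n)$, then*
$$K(\mathbf x\mid\mathbf a,\mathbf b,e)\ge n\,[1-h(\tau/2)]-o(n).$$

The idea is to regard a setting and its outcome as one point on a circle, with opposite outcomes antipodal. Free choice and erasure make a suitable set of records nearly invariant under two reflections. Their product rotates each trial in its own direction, and iterating it flips an arbitrary subset of the outcomes. A set that is nearly invariant under all such flips must be large.

We prove an entropy inequality first and then transfer it to individual records. The random variables below are counting devices and carry no physical assumption.

#### 1. An entropy inequality

*Let $L$ be even, and let $U,W\in\mathbb Z_{2L}^n$ and $T\in\{0,1\}^n$ be random variables with $W_i-U_i-T_i\in\{0,L\}$ for all $i$. Let $\eta$ be the expected fraction of coordinates where this difference is $L$. Suppose that $H(T\mid U)$ and $H(T\mid W)$ are both at least $n(1-\varepsilon^2)$, and put $\kappa=2L\varepsilon$. Then*
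$$H(U\mid U\bmod L)\ge n\bigl[1-h(L\eta)-2h(\kappa)-\kappa\log 2L\bigr]. \tag{4}$$

Call two distributions on $(\mathbb Z_{2L}\times\{0,1\})^n$ *$(\delta,\delta')$-close* if they have a coupling in which

- the expected fraction of coordinates that differ is at most $\delta$, and
- the expected fraction that still differ after the first entry is reduced modulo $L$ is at most $\delta'$.

This relation is symmetric. Gluing couplings along a common marginal shows that its parameters add along a chain of distributions. It is preserved when both distributions are transformed by one of the maps
$$G(u,t)=(u+t,\ t),\qquad F(u,t)=(u,\ 1-t),$$
or by $G^{-1}$, because these act coordinatewise and respect reduction modulo $L$.

Let $\mu$ and $\nu$ be the distributions of $U$ and $W$, and let $\sigma$ be uniform on $\{0,1\}^n$. We compare $(U,T)$ with $\mu\otimes\sigma$ by Marton's coupling method [20]. Put $s_i=\Pr(T_i=1\mid U,T_{<i})$. Having drawn $U$, draw pairs $(T_i,T_i')$ successively so that, conditionally on everything drawn before, they equal $1$ with probabilities $s_i$ and $1/2$ and differ with probability $|s_i-1/2|$. Then $T'$ is uniform and independent of $U$. The Cauchy-Schwarz and Pinsker inequalities give
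$$\frac1n\sum_i\mathbb E\,|s_i-\tfrac12|
\le\Bigl(\frac1n\sum_i\bigl[1-H(T_i\mid U,T_{<i})\bigr]\Bigr)^{1/2}\le\varepsilon .$$

Thus the distribution of $(U,T)$ is $(\varepsilon,\varepsilon)$-close to $\mu\otimes\sigma$. Likewise, that of $(W,T)$ is $(\varepsilon,\varepsilon)$-close to $\nu\otimes\sigma$. The distributions of $G(U,T)$ and $(W,T)$ are $(\eta,0)$-close by hypothesis. Consequently
$$G(\mu\otimes\sigma)\ \text{ and }\ \nu\otimes\sigma\ \text{ are }(\eta+2\varepsilon,\ 2\varepsilon)\text{-close}. \tag{5}$$

The map $F$ preserves both $\mu\otimes\sigma$ and $\nu\otimes\sigma$. Using (5) twice, $FG(\mu\otimes\sigma)$ is $(2\eta+4\varepsilon,4\varepsilon)$-close to $G(\mu\otimes\sigma)$. Applying $FG^{-1}$ to both shows that $R(\mu\otimes\sigma)$ is equally close to $\mu\otimes\sigma$, where
$$R=FG^{-1}FG,\qquad R(u,t)=(u+2t-1,\ t).$$

Since $R$ leaves $t$ unchanged, its iterates keep moving each coordinate in the same direction:
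$$R^{L/2}(u,t)=(u+Lt-L/2,\ t).$$
Adding the parameters over $L/2$ steps, we find that $R^{L/2}(\mu\otimes\sigma)$ is $(L\eta+\kappa,\kappa)$-close to $\mu\otimes\sigma$.

We may therefore couple $U$ with a variable $V$ distributed as $U'+LT'-L/2$, where $(U',T')\sim\mu\otimes\sigma$, so that $\Delta=V-U$ has the following two properties. Its expected fraction of non-zero coordinates is at most $L\eta+\kappa$, and its expected fraction of coordinates outside $\{0,L\}$ is at most $\kappa$.

Each $\Delta_i$ is determined by whether it is non-zero, whether it lies outside $\{0,L\}$, and its value in the latter case. Subadditivity of entropy and concavity of $h$ yield
$$H(\Delta)\le n\bigl[h(L\eta+\kappa)+h(\kappa)+\kappa\log2L\bigr].$$

Given its residue modulo $L$, the variable $V$ is uniform on its $2^n$ possible values. Hence $H(V)=H(U\bmod L)+n$. On the other hand,
$$H(V)\le H(U)+H(\Delta)=H(U\bmod L)+H(U\mid U\bmod L)+H(\Delta).$$
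These relations and the subadditivity of $h$ prove (4).

#### 2. From a record to a finite set

We use the method of Hammer, Romashchenko, Shen and Vereshchagin [21]. Write $\omega=(\mathbf a,\mathbf b,\mathbf x,\mathbf y)$, and write $\omega_I$ for the subtuple indexed by a set $I$ of components. Let $\Omega$ consist of all records $\omega'$ of length $n$ that have the same numbers of tests and of mismatches as $\omega$ and satisfy
$$K(\omega'_I\mid\omega'_J,e)\le K(\omega_I\mid\omega_J,e)$$
for all disjoint $I,J$. This set contains $\omega$ and can be enumerated from $e$ and $O(\log nL)$ further bits. Therefore $K(\omega\mid e)\le\log|\Omega|+O(\log nL)$.

Let $Z=(A,B,X,Y)$ be uniform on $\Omega$. We claim that
$$K(\omega_I\mid\omega_J,e)-O(\log nL)\ \le\ H(Z_I\mid Z_J)\ \le\ K(\omega_I\mid\omega_J,e). \tag{6}$$
The upper bound follows by counting programs. For the lower bound, expand
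$$\log|\Omega|=H(Z_J)+H(Z_I\mid Z_J)+H(Z_{(I\cup J)^c}\mid Z_{I\cup J}).$$
Each term is at most the corresponding complexity. By the chain rule these three complexities sum to at most $\log|\Omega|+O(\log nL)$. Each of the three inequalities is thus tight to within $O(\log nL)$, proving (6).

#### 3. Spreading the plain trials around the circle

It remains to deal with the unequal weights. For $0\le j<L$, put $f(j)=\max(0,j-L+m)$. Apply $f$ to both entries of the $2L$ pairs $(j,j)$ and $(j,\ j+1\bmod L)$. Each test has exactly one preimage, that of $(m-1,0)$ being $(L-1,0)$. The plain pair has the remaining $2L-M$ preimages. Thus every pair $(a,b)$ has $2Lp(a,b)$ preimages.

Given $Z$, choose $(\hat A,\hat B)$ uniformly among the coordinatewise preimages of $(A,B)$. The logarithm of their number is $n\log2L-\ell$ for every member of $\Omega$. Define
$$T=\hat B-\hat A\bmod L,\qquad U=\hat A+LX,\qquad W=\hat B+LY.$$
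As integers, $\hat A_i+T_i=\hat B_i+Lc(A_i,B_i)$. In $\mathbb Z_{2L}$, therefore, $W_i-U_i-T_i$ equals $L$ at a mismatch and $0$ elsewhere. So $\eta=\gamma\tau$, that is, $L\eta=\tau/2$.

By (6) and the definitions of $d_0$ and $d_1$,
$$\begin{aligned}
H(U,T)=H(\hat A,\hat B,X)&=H(A,B)+H(X\mid A,B)+n\log2L-\ell\\
&\ge n\log2L+H(X\mid A)-D,
\end{aligned}$$
where $D=2d+C'\log nL$ for a constant $C'>0$. Since $A$ is a function of $\hat A$,
$$H(U)=H(\hat A)+H(X\mid\hat A)\le n\log L+H(X\mid A).$$
Subtracting gives $H(T\mid U)\ge n-D$. The same calculation with $\hat B$, $Y$ and $d_2$ gives $H(T\mid W)\ge n-D$. Inequality (4) now applies with $\varepsilon^2=D/n$, and its left-hand side satisfies
$$H(U\mid U\bmod L)=H(X\mid\hat A)\le H(X\mid A)\le K(\mathbf x\mid\mathbf a,e)\le K(\mathbf x\mid\mathbf a,\mathbf b,e)+d.$$

Choose $C$ so that $\kappa=2L\sqrt{D/n}\le q$. If $q>1$, then (3) is trivial. Otherwise $d\le n\varepsilon^2\le nq$, and (3) follows from (4). This completes the proof.

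### B. Typical records and sharpness

Small defect is what quantum mechanics predicts. More generally, take any distribution on records that is computable from $e,n,m,L$, has independent settings with weights $p$, and satisfies
$$\Pr(\mathbf x\mid\mathbf a,\mathbf b)=\Pr(\mathbf x\mid\mathbf a),\qquad
\Pr(\mathbf y\mid\mathbf a,\mathbf b)=\Pr(\mathbf y\mid\mathbf b). \tag{7}$$
The qubit satisfies (7), since all four probabilities equal $2^{-n}$.

For each $I$, Shannon-Fano coding gives $K(\omega_I\mid e)\le-\log\Pr(\omega_I)+O(\log nL)$. Kraft's inequality gives $K(\omega_I\mid e)\ge-\log\Pr(\omega_I)-2\log n$, except with probability at most $n^{-2}$. Expanding $d_0,d_1,d_2$ by the chain rule and using (7), we obtain
$$d=O(\log nL)\quad\text{except with probability }O(n^{-2}). \tag{8}$$

This lets us test the sharpness of (3). For rational $0\le\tau\le1$, let an apparatus return $x=y=0$ in the first $\lfloor\tau n\rfloor$ trials, and afterwards a fair bit $x$ with $y=x\oplus c(a,b)$. It satisfies (7). Its typical records have logarithmic defect, score $\tau+o(1)$, and $K(\mathbf x)\le(1-\tau)n+O(\log n)$. The best rate that can be guaranteed at score $\tau$ thus lies between
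$$1-h(\tau/2)\qquad\text{and}\qquad 1-\tau .$$
In particular, *a positive rate can be certified exactly when $\tau<1$*. For small $\tau$, the loss in (3) is optimal up to a factor $O(\log(1/\tau))$.

Inequality (3) concerns only four strings, so it applies equally to Bell experiments. Taking $L=m$ even gives the setting of [7]. The Popescu-Rohrlich box is, up to relabelling, the case $m=2$, $\tau=0$. Here (3) raises Wolf's $n/4$ to $n-o(n)$, even conditionally on both strings of settings. For the chained experiment with mismatch fraction $O(1/m^2)$, we have $\tau=O(1/m)$, and (3) gives rate $1-O((\log m)/m)$.

There is also a probabilistic consequence. For any rational distribution satisfying (7) with these settings, take $e$ to be its table. For fixed $L$, coding together with (3) and (8) gives
$$-\log\Pr(\mathbf x\mid\mathbf a)\ge n[1-h(\tau/2)]-o(n)$$
except with probability $O(n^{-2})$, where $\tau$ is the observed score. No relation between different trials is assumed. This complements the $\Omega(n)$ min-entropy bound of [9], which concerns each fixed string of settings.

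### C. Maximal complexity from rare tests

We finally let the tests become both finer and rarer. For $j=2,3,\dots$, perform a block of $n_j=j^{12}$ trials of $E(j,2j^2)$. Evaluate the defect of each block with $e$ equal to the record of all earlier blocks.

**Maximal complexity.** *Suppose that the scores of the blocks tend to zero and that, for all large $j$, block $j$ has defect at most $j^6$ and contains at most $n_j/j$ tests. Then the first $n$ trials satisfy*
$$K(\mathbf a,\mathbf b)=o(n),\qquad K(\mathbf x\mid\mathbf a,\mathbf b)=n-o(n). \tag{9}$$
*Moreover, the first $k$ outcomes of plain trials have complexity $k-o(k)$.*

In block $j$ we have $q=O(1/j)$, so $q\log4L\to0$. By (3), the outcomes of this block have complexity $(1-o(1))n_j$ given the earlier record, and hence also given only the earlier outcomes. The chain rule, with error $O(\log j)$ per block, yields $K(\mathbf x)\ge n-o(n)$ at the ends of blocks.

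The settings of block $j$ can be described by giving the positions and types of its tests. This takes at most
$$n_j\Bigl[h(1/j)+\frac{\log2j}{j}\Bigr]+O(\log j)=o(n_j)$$
bits. Since $n_{j+1}=o(n_2+\dots+n_j)$, both estimates extend to every $n$. Now (9) follows from
$$K(\mathbf x\mid\mathbf a,\mathbf b)\ge K(\mathbf x)-K(\mathbf a,\mathbf b)-O(1)$$
and the trivial upper bound $n+O(\log n)$. Finally, $\mathbf x$ can be recovered from the plain outcomes, the settings and the $o(n)$ test outcomes. This proves the last assertion.

An ideal qubit meets these hypotheses almost surely. The defect is controlled by (8). The score of block $j$ has mean $\tau_j=O(1/j)$ and variance at most $4j^{-10}$. The fraction of tests has mean below $1/(2j)$ and variance at most $j^{-12}$. Chebyshev's inequality, with deviation $1/(2j)$, and the Borel-Cantelli lemma complete the check.

The plain outcomes, which come from the very experiment considered in [1], therefore have effective Hausdorff dimension one. In particular they are incomputable. They are also Borel normal, since a non-normal sequence has infinitely many prefixes that can be compressed by a linear amount. No hypothesis on the frequencies of $0$ and $1$ was made.

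These hypotheses cannot give Martin-Löf randomness. Forcing $x=y=0$ in the first trial of every block preserves (7) and changes the score by at most $4j^{-10}$, but places zeros at infinitely many computable positions.

## V. Summary

What complementarity certifies depends on which of its aspects is formalised. The inaccessibility of incompatible values permits computable outcomes, as found in [1], and it still does so when our tests are added. Erasure, combined with free choice and a low mismatch score, excludes them. In its frequency form it gives a tight prediction bound and bi-immunity. In its algorithmic form it gives *outcomes of maximal complexity rate from settings of vanishing complexity rate*. The Kochen-Specker theorem is therefore not indispensable for such certification, even for a single two-dimensional system.

The assumptions differ from those behind value indefiniteness. We need no non-contextuality, but we do need some incompressible choices, and erasure remains a physical hypothesis because the defect cannot be computed from the data. The argument uses measurements unbiased with respect to the preparation, and the limit (9) requires increasingly accurate apparatus. At a fixed noise level, (3) applies with whatever score is observed. The exact optimal rate for $0<\tau<1$ remains open.
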